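\documentclass[11pt]{article}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathcal{BS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\noindent{\Large\sc A short proof of the Buser--Parlier gap theorem\\[2pt] for simple geodesics}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\em Abstract.}
Buser and Parlier showed that every embedded disk on a finite area hyperbolic surface contains a smaller disk which no simple complete geodesic enters, and whose radius is an explicit function of the topology and of the radius of the first disk. We give a short proof with somewhat better constants. One count of simple arcs handles thick surfaces, cusps and short geodesics together.

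\section{Introduction}

Closed geodesics are dense on a hyperbolic surface of finite area, but simple ones are not. Birman and Series \cite{BS} proved that the union $\BS$ of all simple complete geodesics is nowhere dense, so that every disk contains a gap. Buser and Parlier \cite{BP} bounded the size of this gap from below, first in terms of the systole and then in terms of the topology alone. More recently \cite{BP2} they found surfaces of large genus $g$ on which all gaps are of size at most roughly $g^{-2/3}$.

The lower bounds rest on counting simple arcs, and the difficulty comes from short geodesics, around which a simple arc can wind many times at little cost in length. Explicit counts of curves, such as those of Parlier \cite{P}, accordingly degenerate with the systole. In \cite{BP} the winding is undone by Dehn twists, arcs that end inside a collar are approximated by an additional family of segments, the count is split into three categories, and very short geodesics need a further argument. The purpose of this article is to reach the same conclusions without these steps.

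Throughout, $S$ is a complete orientable hyperbolic surface of finite area, of genus $g$ with $n\geq0$ cusps, and $\chi=2g-2+n$.

\begin{theorem}\label{thm:main}
Let $0<\rho\leq\eps\leq\frac13$, and let $B_\rho\subset S$ be a disk of radius $\rho$ at whose center the injectivity radius is at least $\eps$. Let $h$ be the number of primitive closed geodesics of length less than $2\eps$, and $\sigma$ the product of their lengths ($\sigma=1$ if $h=0$). Put
\[
R_0=\tfrac54\log\tfrac1\rho+M\chi,\qquad M=\tfrac{97}{\eps^2}\log\tfrac{134}{\eps}.
\]
Then some point $p\in B_\rho$ satisfies
\[
\dist(p,\BS)\geq\max\left\{e^{-(9/4)^hR_0},\ \sigma^{5/4}e^{-R_0}\right\}.
\]
\end{theorem}

Any embedded disk of radius $\rho\leq\frac13$ meets the hypothesis with $\eps=\rho$. So does any disk of radius $\rho\leq\eps$ in the $\eps$-thick part as defined in \cite{BP}. Geodesics shorter than $2\eps$ are simple and disjoint, so $h\leq\kappa:=3g-3+n$. If $S$ is closed and $\eps\leq\frac12\sys(S)$, then the hypothesis holds at every point and $h=0$. The three local estimates of Buser and Parlier \cite[Theorems 1.3, 4.1 and 1.2]{BP} follow at once.

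\begin{corollary}\label{cor:BP}
The point $p$ of Theorem~\ref{thm:main} satisfies
\[
\dist(p,\BS)\geq e^{-3^\kappa R},\qquad R=2\log\tfrac1\rho+\tfrac{195}{\eps^2}\log\left(\tfrac{134}{\eps}\right)\left(g-1+\tfrac n2\right),
\]
and also $\dist(p,\BS)\geq\rho^2\sigma^2e^{-M\chi}$. If $S$ is closed and $\eps=\min\{\frac12\sys(S),\frac13\}$, then every disk of radius $\rho\leq\eps$ contains a point at distance at least $\rho^2e^{-2M(g-1)}$ from $\BS$.
\end{corollary}

The plan of the proof is that of \cite{BS}: simple arcs follow few patterns, and arcs with the same pattern are exponentially close. From \cite{BP} we take the use of a net with special points on the boundary of the thin part, the area comparisons, and the idea of choosing the length of the arcs by running through the short geodesics. No result of these papers is assumed.

The savings come from three places. First, we tile the surface so that each collar is crossed by a single edge, and winding becomes one more crossing number. Second, we encode arcs by the classical correspondence between disjoint chords and balanced brackets. This works in any convex polygon, so no triangulation and no bound on angles or valences is needed. Third, identity \eqref{eq:fixed} below shows that an arc ending in a cusp or a collar ends close to a fixed point of the corresponding isometry, however short the core geodesic may be. Such ends therefore need no count of their own.

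The remaining result of \cite{BP} is a global estimate for closed surfaces with a very short geodesic \cite[Theorem 1.1]{BP}. It plays no role in Theorem~\ref{thm:main}, but it too has a brief proof, which we include.

\begin{theorem}\label{thm:thin}
Let $a=\frac1{4(4\pi(g-1))^2}$. If $S$ is closed and $\sys(S)\leq a$, then $S$ contains an embedded open disk of radius $a$ disjoint from $\BS$.
\end{theorem}

\noindent{\bf Organization.} The tiling is built in Section~\ref{sec:tiling} and the arcs are counted in Section~\ref{sec:count}. Section~\ref{sec:local} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:thin} proves Theorem~\ref{thm:thin}.

\section{A Voronoi tiling adapted to the thin part}\label{sec:tiling}

\subsection{Displacement and thin regions}

Write $S=\Hyp/\Gamma$, and for $\phi\in\Gamma\setminus\{1\}$ let $\delta_\phi(x)=\sinh\frac12d(x,\phi x)$. We use the following standard facts \cite[Chapter 7 and Theorem 8.3.1]{Be}. If $\phi$ is hyperbolic with translation length $\ell$, then $\delta_\phi(x)=\sinh(\ell/2)\cosh d(x,\mathrm{axis})$. If $\phi(z)=z+1$, then $\delta_\phi(z)=1/(2\operatorname{Im}z)$. If $\phi,\psi\in\Gamma$ do not commute, then
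\begin{equation}\label{eq:margulis}
\delta_\phi(x)\,\delta_\psi(x)\geq1\quad\text{for all }x\in\Hyp.
\end{equation}
Finally, in the Poincar\'e disk,
\begin{equation}\label{eq:dist}
\sinh^2\tfrac12d(x,y)=\frac{|x-y|^2}{(1-|x|^2)(1-|y|^2)}.
\end{equation}

Substituting $y=\phi(x)=(ax+b)/(\bar bx+\bar a)$, with $|a|^2-|b|^2=1$, in \eqref{eq:dist} gives $\delta_\phi(x)=|\bar bx^2+(\bar a-a)x-b|/(1-|x|^2)$. The roots of the numerator are the fixed points $\xi,\xi'$ of $\phi$, which coincide if $\phi$ is parabolic. Hence
\begin{equation}\label{eq:fixed}
\frac{\delta_\phi(x)}{\delta_\phi(0)}=\frac{|x-\xi|\,|x-\xi'|}{1-|x|^2}.
\end{equation}
The right hand side is at most $\frac{1+|x|}{1-|x|}=e^{d(0,x)}$, and any point can serve as the origin. So
\begin{equation}\label{eq:lip}
\delta_\phi(x)\leq e^{d(x,y)}\delta_\phi(y)\quad\text{for all }x,y\in\Hyp.
\end{equation}

We fix $\lambda=\frac58\eps\leq\frac5{24}$ and $\mu=\arcsinh\lambda$. Then $\lambda e^{2\lambda}<\eps$ and $\eps/2<\mu<\lambda$, and a disk of radius $\mu$ has area $2\pi(\sqrt{1+\lambda^2}-1)\geq3\lambda^2$.

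A \emph{thin region} is a nonempty set $A_\phi=\{\delta_\phi<\lambda\}$ with $\phi$ primitive. It is convex: it is a horodisk, or the $w$-neighborhood of the axis of $\phi$, where
\begin{equation}\label{eq:width}
\sinh(\ell/2)\cosh w=\lambda.
\end{equation}
By \eqref{eq:margulis} and \eqref{eq:lip}, distinct thin regions are at distance at least $2\log\frac1\lambda>2\lambda$. They project to the $n$ cusps and to $k\leq h$ collars, whose core lengths and widths we denote by $\ell_i$ and $w_i$, with $w_1\leq\dots\leq w_k$. Note that $k\leq\kappa\leq\frac32\chi$. Points in no thin region are called \emph{thick}. They project to a compact subset of $S$ on which the injectivity radius is at least $\mu$.

For a thin region $A=A_\phi$, take half-plane coordinates in which $\phi^{\pm1}$ is $z\mapsto z+1$ or $z\mapsto e^\ell z$, and let $u=\operatorname{Re}z$ or $u=\frac1\ell\log|z|$ respectively. We make this choice for one region in each $\Gamma$-orbit and transport it to the others. The level sets of $u$ are geodesics, which we call the \emph{leaves} of $A$.

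\subsection{The net and its faces}

The \emph{special points} of $A$ are the points where the leaves $u\in\Z$ meet $\partial A$. Each of these leaves carries one special point if $A$ is a horodisk, and otherwise two, mirror images in the axis. Consecutive special points on a component of $\partial A$ bound an arc of length $2\lambda$ or $\ell\cosh w<2\lambda$. So every point of $\partial A$ is at distance less than $\lambda$ from a special point of $A$.

Let $o\in\Hyp$ be a lift of the center of $B_\rho$. For every $\phi\neq1$,
\begin{equation}\label{eq:o}
\delta_\phi(o)\geq\sinh\eps>\lambda e^{2\lambda}.
\end{equation}
Thus $o$ is thick and, by \eqref{eq:lip}, at distance more than $2\lambda$ from all special points. On $S$, extend the center of $B_\rho$ to a maximal set of thick points at distance at least $2\lambda$ from each other and from the special points. The lifts of these points are the \emph{ordinary points}.

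Let $P\subset\Hyp$ be the set of all special and ordinary points. Every thick point is within $2\lambda$ of $P$. Two points of $P$ are at least $2\mu$ apart, unless they are special points of the same region on the same leaf.

Take the Voronoi cells of $P$, and merge the cells of any two special points of the same region on the same leaf. The resulting tiles are the \emph{faces}, and each has one or two \emph{centers} in $P$. A face is a \emph{strip of $A$} if its centers are special points of $A$, and is \emph{ordinary} if its center is ordinary. An edge is \emph{long} if it meets a thin region, and \emph{ordinary} otherwise.

\begin{lemma}\label{lem:tiling}
\begin{enumerate}
\item[(i)] A thin region $A$ meets only the strips of $A$. The edges that meet $A$ separate consecutive strips, and there is one on each leaf $u\in\frac12+\Z$.
\item[(ii)] Each face is a convex polygon, possibly with an ideal vertex. It contains the disk of radius $\mu$ around each of its centers, and each of its thick points is within $2\lambda$ of a center.
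\item[(iii)] The number of edges on $S$ satisfies $E\leq6.5\,\chi/\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in A$, and let $q\in P$ be a point which is not a special point of $A$. The segment $xq$ meets $\partial A$ at a point $y$, and some special point $q'$ of $A$ has $d(y,q')<\lambda$. Since $d(q,q')\geq2\lambda$, we get $d(y,q)>\lambda>d(y,q')$, and so $d(x,q')<d(x,q)$. Inside $A$, the Voronoi decomposition is therefore that of the special points of $A$ alone. Its walls are the leaves $u\in\frac12+\Z$ and, if there is one, the axis. Merging erases the axis, which proves (i).

Voronoi cells are convex. Two merged cells share a segment of the axis and have right angles at both of its ends, so their union is convex too. The rest of (ii) follows from the two properties of $P$ noted above.

For (iii), the interiors of the faces embed in $S$, which has area $2\pi\chi$. By (ii) there are $f\leq2\pi\chi/(3\lambda^2)$ faces on $S$. Each of the $v$ finite vertices has valence at least three, so $v\leq\frac23E$. Euler's formula, with the cusps added as vertices, reads $E=v+f+\chi$. Hence $E\leq3(f+\chi)\leq6.5\,\chi/\lambda^2$.
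\end{proof}

\section{Counting simple arcs}\label{sec:count}

Fix $R\geq2$. A unit speed geodesic arc $\gamma\colon[-2R,2R]\to\Hyp$ is \emph{admissible} if its projection to $S$ is injective, if $d(o,\gamma(0))<\rho/2$, and if it is in general position: it contains no vertex, and its endpoints lie on no edge.

The midpoint $\gamma(0)$ is then interior to the face $F_o$ centered at $o$. This face is ordinary and lies within $2\lambda$ of $o$, so $\gamma$ crosses ordinary edges both before and after time $0$. Let $\alpha$ be the part of $\gamma$ between its first and its last crossing of an ordinary edge. The \emph{end faces} $F_-$ and $F_+$ are the faces through which $\gamma$ runs just before and just after $\alpha$. In this section we prove the following.

\begin{proposition}\label{prop:count}
The number of pairs $\{F_-,F_+\}$ arising from admissible arcs is at most
\[
N(R)=e^{R/5}\left(\frac{1001}{\lambda}\right)^{20\chi/\lambda^2}\prod_{w_i\leq R}e^{w_i}.
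\]
\end{proposition}

\subsection{Crossings and turns}

\begin{lemma}\label{lem:cross}
The number $\nu$ of thick points at which $\alpha$ meets an edge is at most $10R/\lambda$.
\end{lemma}

\begin{proof}
At each such point $\gamma$ enters a face, and by convexity it never enters the same face twice. By Lemma~\ref{lem:tiling}(ii), each of these faces contains a disk of radius $\mu$ lying in the $3\lambda$-neighborhood of $\gamma$. Comparing areas, and using $\lambda\leq\frac5{24}$ and $R\geq2$,
\[
3\lambda^2\nu\leq8R\sinh3\lambda+2\pi(\cosh3\lambda-1)\leq26R\lambda+30\lambda^2\leq30R\lambda.\qedhere
\]
\end{proof}

The edges cut $\alpha$ into \emph{chords}, each of which joins two different sides of a face. A \emph{turn} is a chord contained in a thin region. By Lemma~\ref{lem:tiling}(i), a turn joins the two long sides of a strip, so $u$ changes by $1$ along it. A face meets at most one thin region, and that region is convex, so every other chord has a thick endpoint. Hence at most $2\nu-2$ chords are not turns.

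\begin{lemma}\label{lem:turn}
Turns occur only in collars with $w_i\leq R$. If $t_i$ is the number of turns in the $i$-th collar, then $\sum\ell_it_i\leq4R$.
\end{lemma}

\begin{proof}
Suppose that $A=A_\phi$ contains a turn. The endpoints of $\alpha$ and the point $\gamma(0)$ are thick. So $\alpha\cap A$ is a segment of length at most $2R$ with endpoints $x,y\in\partial A$.

Assume that $x$ and $y$ lie on the same component of $\partial A$. They are then exchanged by the reflection in a leaf $u=c$, and this reflection preserves the segment. As the segment contains a turn, it meets the leaves $u=c\pm\frac12$. The two intersection points are mirror images in the leaf $u=c$, so they differ by $\phi^{\pm1}$. This contradicts the injectivity of the projection of $\gamma$.

Therefore $A$ has two boundary components and the segment joins them, which gives $2w\leq2R$. For the last claim, the long sides of a strip are at distance $\ell_i$, and $\gamma$ has length $4R$.
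\end{proof}

\subsection{Encoding the arcs}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Choose one face in each $\Gamma$-orbit and call these the \emph{polygons}. Translate the chords of $\alpha$ into the polygons, where they are pairwise disjoint because $\alpha$ embeds in $S$. Each point where $\alpha$ meets an edge of $S$ appears twice on the boundaries of the polygons, and we call these two copies \emph{twin slots}. Each slot is the end of exactly one chord, except for two \emph{free} slots that come from the endpoints of $\alpha$. Order the boundary of each polygon linearly, starting from a corner, so that each chord has an \emph{opening} end and a later \emph{closing} end.

We record the following $3E+3$ integers:
\begin{enumerate}
\item[(a)] for each edge of $S$, the number of points of $\alpha$ on it;
\item[(b)] for each side of a polygon, the number of closing ends on it;
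\item[(c)] the positions of the two free slots, and of one end of the chord through $\gamma(0)$, in the list of all slots on ordinary edges (taken side by side in a fixed order).
\end{enumerate}

\emph{These integers determine the end faces.} From (a) we know the slots and which of them are twins, and from (c) we know the free ones. On any side of a polygon, the closing ends precede the opening ends. Indeed, if an opening end came before a closing end, the first chord would close on a later side and the second would open on an earlier side, so the two would cross. Thus (b) tells us which ends open and which close. Disjoint chords pair their ends like brackets, so we know which slots are joined. Now place the chord marked in (c) in the face $F_o$, and follow $\alpha$ from face to face in both directions. We reach the free slots in the faces $F_-$ and $F_+$.

\emph{The integers are small, apart from the turns.} All turns in the $i$-th collar close on the same long side. Subtract $t_i$ from the entry (b) of this side and from the entry (a) of its edge. Call the resulting nonnegative integers $x_1,\dots,x_{3E+3}$. The entries (b) now add up to the number of chords that are not turns, and the entries (a) to one more than that. Each entry (c) is at most $2\nu$. Hence $\sum x_j\leq10\nu$.

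The end faces are determined by the $x_j$ together with the $t_i$ for which $w_i\leq R$. By Lemmas~\ref{lem:cross} and~\ref{lem:turn}, these satisfy
\[
\frac{\lambda}{1000}\sum_jx_j+\frac1{40}\sum_{w_i\leq R}\ell_it_i\leq\frac R5.
\]
We count the solutions by Rankin's trick. For $c_j>0$, the number of vectors of nonnegative integers with $\sum c_jy_j\leq X$ is at most
\[
\sum_ye^{X-\sum c_jy_j}=e^X\prod_j\frac1{1-e^{-c_j}}\leq e^X\prod_j\Big(1+\frac1{c_j}\Big).
\]
Each $x_j$ contributes a factor at most $1001/\lambda$. By \eqref{eq:width} we have $\ell_i\geq\lambda e^{-w_i}$, so $t_i$ contributes a factor at most $(1001/\lambda)e^{w_i}$. The number of factors is at most $3E+3+k\leq20\chi/\lambda^2$.
\end{proof}

\section{Local quantification}\label{sec:local}

We now show that the end faces locate an admissible arc to within a multiple of $e^{-R}$, and deduce Theorem~\ref{thm:main}.

\subsection{Locating the endpoints}

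The \emph{target} of an ordinary face is its center. The \emph{targets} of a strip of $A_\phi$ are the fixed points of $\phi$. So every face has at most two targets.

\begin{lemma}\label{lem:target}
In the Poincar\'e disk with $o=0$, the endpoint $\gamma(\pm2R)$ of an admissible arc is within Euclidean distance $3e^{-R}$ of a target of $F_\pm$.
\end{lemma}

\begin{proof}
Let $x=\gamma(\pm2R)$. Since $d(o,x)\geq2R-\frac16$, we have $1-|x|^2\leq4e^{-d(o,x)}\leq9e^{-2R}$. It is enough to find a target $q$ with $|x-q|^2\leq1-|x|^2$. Recall that beyond $\alpha$ the arc crosses only long edges.

If $F_\pm$ is ordinary with center $q$, then $x\in F_\pm$. So $d(x,q)\leq2\lambda$, and \eqref{eq:dist} gives the inequality.

If $F_\pm$ is a strip of $A_\phi$, then $x$ lies in some strip of $A_\phi$. Either $x\in A_\phi$, or $x$ is thick and within $2\lambda$ of a special point of $A_\phi$. In both cases $\delta_\phi(x)\leq\lambda e^{2\lambda}<\delta_\phi(o)$, by \eqref{eq:lip} and \eqref{eq:o}. Then \eqref{eq:fixed} gives $|x-\xi|\,|x-\xi'|\leq1-|x|^2$, and we take for $q$ the nearer fixed point.
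\end{proof}

\subsection{Finding the gap}

\begin{lemma}\label{lem:gap}
If $R\geq2$ and $200N(R)\leq\rho e^R$, then $\dist(p,\BS)\geq e^{-R}$ for some $p\in B_\rho$.
\end{lemma}

\begin{proof}
Pass to the Klein model by the map $z\mapsto2z/(1+|z|^2)$, which is $2$-Lipschitz for the Euclidean metric. In this model geodesics are straight, and hyperbolic distances are at least as large as Euclidean ones. By Lemma~\ref{lem:target}, an admissible arc lies within Euclidean distance $6e^{-R}$ of a straight segment joining a target of $F_-$ to a target of $F_+$. By Proposition~\ref{prop:count}, at most $4N(R)$ segments are needed.

Inside the Euclidean disk $|z|<\rho/5$, the $7e^{-R}$-neighborhoods of these segments cover an area of at most
\[
4N(R)\cdot14e^{-R}\cdot\frac{2\rho}5<\pi\Big(\frac\rho5\Big)^2.
\]
Choose a point $p$ of this disk that is not covered. Then $d(o,p)\leq\rho/4$, and $p$ is at hyperbolic distance at least $e^{-R}$ from every admissible arc.

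Suppose that a lift of a simple complete geodesic contains a point $y$ with $d(p,y)<e^{-R}$. Since $e^{-R}\leq\rho/200$, we have $d(o,y)<\rho/2$. If the geodesic is not closed, its subarc of length $4R$ centered at $y$ embeds in $S$. If it is closed, take instead a nearby arc of a geodesic spiralling towards it. That arc embeds, because its distance to the closed geodesic is strictly monotone within a collar. Being embedded is an open condition, so a small perturbation yields an admissible arc at distance less than $e^{-R}$ from $p$. This is a contradiction, so the projection of $p$ to $S$ is the required point.
\end{proof}

\subsection{Choosing the length and ending the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking logarithms, the condition $200N(R)\leq\rho e^R$ becomes
\[
R\geq\frac54\log\frac{200}\rho+\frac{25\chi}{\lambda^2}\log\frac{1001}\lambda+\frac54\sum_{w_i\leq R}w_i.
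\]
We have $25/\lambda^2=64/\eps^2$ and $1001/\lambda\leq(134/\eps)^{3/2}$, so the middle term is at most $\frac{96}{97}M\chi$. Also $\frac54\log200\leq\frac1{97}M\chi$. Lemma~\ref{lem:gap} therefore applies as soon as
\begin{equation}\label{eq:R}
R\geq R_0+\frac54\sum_{w_i\leq R}w_i.
\end{equation}

Put $R_j=R_0+\frac54(w_1+\dots+w_j)$. Let $j\geq0$ be the first index for which $j=k$ or $w_{j+1}>R_j$. Then $R=R_j$ satisfies \eqref{eq:R}, and it remains to bound $R$ from above.

For $1\leq i\leq j$ we have $w_i\leq R_{i-1}$, and so $R_i\leq\frac94R_{i-1}$. This gives $R\leq(9/4)^hR_0$. On the other hand, \eqref{eq:width} gives $e^{w_i}\leq4\lambda/\ell_i\leq1/\ell_i$. All the lengths in the product $\sigma$ are less than $1$, so $R\leq R_0+\frac54\log\frac1\sigma$.
\end{proof}

\section{Closed surfaces with a very short geodesic}\label{sec:thin}

As in \cite{BP}, the gap of Theorem~\ref{thm:thin} is found beside a shortest arc from the systole to itself. It is of the kind that appears in McShane's identity \cite{Mc}.

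\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\beta$ be a systole, of length $\ell\leq a<\frac1{600}$. We first recall the collar lemma for simple geodesics (compare \cite[Lemma 2.3]{BP}): if a lift $\gamma$ of a simple complete geodesic neither meets nor is asymptotic to a lift $m$ of $\beta$, then
\begin{equation}\label{eq:collar}
\cosh d(\gamma,m)>2/\ell.
\end{equation}
Indeed, normalize so that $m$ is the axis of $z\mapsto e^\ell z$ and $\gamma$ has endpoints $0<u<v$. Since $\gamma$ does not cross its translate, $v\leq e^\ell u$. Hence $\cosh d(\gamma,m)=\frac{v+u}{v-u}\geq\coth\frac\ell2>\frac2\ell$.

Now let $m,m'$ be distinct lifts of $\beta$ at the least possible distance $2r$. The $r$-neighborhood of $\beta$ is embedded, so $2\ell\sinh r\leq4\pi(g-1)$. By \eqref{eq:margulis} at the point midway between $m$ and $m'$, we have $\sinh(\ell/2)\cosh r\geq1$. Together these give $1\leq\ell e^r\leq4\pi(g-1)+\ell$. Choose half-plane coordinates with $m=\{|z|=1/\ell\}$ and $m'=\{|z|=y\}$, where $y=e^{-2r}/\ell$. Then
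\[
3.9\,a\ell\leq y\leq\ell\leq a.
\]

Consider the disk of radius $a$ around $p=4a+i$. The translation $\phi$ along $m$ has $\frac15<\delta_\phi(p)<1$, so by \eqref{eq:margulis} this disk embeds in $S$. Suppose that a lift $\gamma$ of a simple complete geodesic passes through a point $z=s+it$ of the disk. Then $|s-4a|\leq1.01a$ and $|t-1|\leq0.01$.

Since $\sinh d(z,m)\leq1/(2\ell t)$, inequality \eqref{eq:collar} fails for $m$. So $\gamma$ meets $m$ or is asymptotic to it, and has an endpoint $u$ with $|u|\geq1/a$, possibly $u=\infty$. Its other endpoint $v$ satisfies $|v-s|=t^2/|u-s|\leq1.03a$, and so $1.9a\leq v\leq6.1a$. Both endpoints exceed $y$ in absolute value, so $\gamma$ neither meets $m'$ nor is asymptotic to it. But
\[
\cosh d(\gamma,m')=\frac{|uv-y^2|}{y\,|u-v|}\leq1.01\,\frac vy<\frac2\ell,
\]
which contradicts \eqref{eq:collar}.
\end{proof}

\end{document}
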